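\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Tame Ellis semigroups and Polish groups]{The Ellis semigroup of a tame metric system is a compactification of a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the invertible elements of the Ellis semigroup of any tame dynamical system form a complete topological group. For metric systems this group is Polish, and it is a dense $G_\delta$ set consisting of $G_\delta$-points. Hence the $G_\delta$-points are comeager, which answers a question of Glasner and Megrelishvili. We show that they need not be comeager in a general Rosenthal compactum, settling a problem recorded by Debs. We then prove that proximal systems without fixed points are never $\tame_1$, that every $\tame_2$ system has an invariant measure, and that minimal $\tame_2$ systems are at most two-to-one extensions of equicontinuous ones. Finally we determine the dendrites whose homeomorphism group is $\tame_1$, answering a question of Codenotti.
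\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{dynamical system} $(X,G)$ consists of a compact Hausdorff space $X$ and a group $G$ of homeomorphisms of $X$. It is \emph{metric} if $X$ is metrizable. Its \emph{Ellis semigroup} $E=E(X,G)$ is the closure of $G$ in $X^X$, with composition as multiplication; see \cite{Auslander} for background. All subsets of $E$, including $G$, carry the topology of pointwise convergence. We write $H=H(X,G)$ for the \emph{group of units} of $E$, that is, the set of elements with a two-sided inverse in $E$.

Multiplication in $E$ has little continuity. The map $r\mapsto rp$ is continuous for every $p\in E$, but $r\mapsto pr$ need not be unless $p$ is continuous. Even $G$ may fail to be a topological group, as happens for the homeomorphism group of the Cantor set. Stronger hypotheses give classical continuity theorems. Ellis \cite{Ellis} proved that a locally compact group with separately continuous multiplication is a topological group. Lawson \cite{Lawson} extended this to the units of a compact monoid with separately continuous multiplication, which covers weakly almost periodic systems. Namioka \cite{Namioka} proved that an Ellis semigroup which is a metrizable group is a topological group. We prove such a theorem for the much larger class of tame systems, which goes back to K\"ohler \cite{Kohler}.

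\begin{defn}
A system $(X,G)$ is \emph{tame} if there are no disjoint closed sets $A_0,A_1\subseteq X$ and no sequence $(g_n)$ in $G$ such that
$$\bigcap_{n\leq k}g_n^{-1}A_{\sigma(n)}\neq\varnothing\quad\text{for all $k$ and all }\sigma\in\{0,1\}^{\mathbb N}.$$
A metric system is $\tame_1$ if $E$ is first countable, and $\tame_2$ if $E$ is hereditarily separable.
\end{defn}

A \emph{Rosenthal compactum} is a pointwise compact set of Baire class 1 functions on a Polish space. For a metric system, tameness is equivalent to each of the following: $E$ is a Rosenthal compactum; $E$ contains no copy of $\beta\mathbb N$; every sequence in $G$ has a pointwise convergent subsequence. In that case $E$ is a Fr\'echet space whose elements are Baire class 1 maps. Moreover $\tame_2$ implies $\tame_1$, which implies tame. For these facts see \cite{BFT,KerrLi} and the introduction of \cite{GM}, where the two subclasses were defined on the basis of Todor\v{c}evi\'c's trichotomy \cite{Todorcevic}.

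The problem guiding \cite{GM} is how the topology of $E$ reflects the dynamics. Bourgain \cite{Bourgain} showed that the $G_\delta$-points of a Rosenthal compactum are dense, and Todor\v{c}evi\'c \cite{Todorcevic} that it has a dense metrizable subspace. Whether the $G_\delta$-points must be comeager is recorded as an open problem by Debs \cite{Debs}; see \cite[Section 1]{GM}. Glasner and Megrelishvili asked this for the Ellis semigroups of tame metric systems, and they also asked which Rosenthal compacta are Ellis semigroups \cite[Questions 1.5 and 1.6]{GM}.

Our main results are in Sections \ref{section: group} and \ref{section: Polish}. Theorem \ref{thm: units} says that for every tame system, metric or not, $H$ is a topological group, namely the completion of $G$, and that multiplication in $E$ is jointly continuous at all points of $H\times H$. Theorem \ref{thm: Polish} says that for a tame metric system $H$ is Polish, that it is a dense $G_\delta$ subset of $E$, and that $E$ is first countable at each of its points. Thus a metric system satisfies a dichotomy: either $E$ contains $\beta\mathbb N$, or $E$ is a compactification of the Polish group $H$. This answers the first question of Glasner and Megrelishvili positively and gives a general obstruction for the second. It also shows that on a Banach space not containing $\ell_1$, every bounded group of operators is a topological group in the weak operator topology. In Section \ref{section: discs} we answer the problem recorded by Debs negatively, so the semigroup structure is essential.

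The last part of the paper concerns the points where first countability fails. The action of a hyperbolic group on its boundary and that of $\Homeo_+(S^1)$ on the circle are not $\tame_1$ \cite{GM}. Codenotti \cite{Codenotti} proved the same for the homeomorphism groups of the Wa\.zewski dendrites and of one further dendrite. He asked whether a minimal action of $\Homeo(X)$ on a dendrite $X$ can be $\tame_1$, and which dendrites give $\tame_1$ actions \cite[Question 6.1]{Codenotti}. In Section \ref{section: proximal} we show that no proximal system without fixed points is $\tame_1$, which explains all these examples. We deduce a fixed point theorem and a structure theorem for $\tame_2$ systems. In Section \ref{section: dendrites} we prove that $\Homeo(X)\curvearrowright X$ is $\tame_1$ exactly when no branch of $X$ contains two disjoint translates of itself. Some open questions are collected in Section \ref{section: questions}.

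\section{The units of a tame Ellis semigroup form a topological group}
\label{section: group}

We first isolate a configuration that tameness forbids. The group $G$ acts diagonally on $X\times X$, and a \emph{box} is a product of two open subsets of $X$.

\begin{defn}
A nonempty set $W\subseteq X\times X$ is \emph{switchable} if its two projections have disjoint closures and the following holds. Whenever $B_1,\ldots,B_k$ and $U\times V$ are boxes meeting $W$, there is $\delta\in G$ such that each of the boxes
$$B_1\cap\delta^{-1}B_1,\quad\ldots,\quad B_k\cap\delta^{-1}B_k,\quad (U\cap\delta^{-1}V)\times V$$
meets $W$.
\end{defn}

So $\delta$ switches one point from the first coordinate to the second, while leaving part of each $B_l$ in place. Multiplying such elements produces independence. A similar idea underlies the chain condition of Baldwin and Saxl \cite{BaldwinSaxl}.

\begin{lemma}\label{lemma: switch}
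A tame system has no switchable set.
\end{lemma}
\begin{proof}
Suppose $W$ is switchable and let $P$ be its first projection. Choose open sets $A_0,A_1$ with disjoint closures such that $W\subseteq A_0\times A_1$. We claim that if $O_1,\ldots,O_m$ are open sets meeting $P$, then there is $\gamma\in G$ such that all the sets $O_i\cap\gamma^{-1}A_j$ meet $P$. Applying the claim repeatedly, starting from the single set $X$, gives a sequence $(g_n)$ for which all the sets $\bigcap_{n\leq k}g_n^{-1}A_{\sigma(n)}$ meet $P$. This contradicts tameness.

To prove the claim we construct $\gamma_0,\ldots,\gamma_m\in G$ such that the boxes
\begin{align*}
B_i^n&=(O_i\cap\gamma_n^{-1}A_0)\times\gamma_n^{-1}A_1 &&(1\leq i\leq m),\\
C_i^n&=(O_i\cap\gamma_n^{-1}A_1)\times X &&(1\leq i\leq n)
\end{align*}
meet $W$. Take $\gamma_0=\Id$. Given $\gamma_n$ with $n<m$, apply switchability to all these boxes and to $U\times V=B_{n+1}^n$. This gives $\delta$, and we set $\gamma_{n+1}=\gamma_n\delta$. Then
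$$B_i^n\cap\delta^{-1}B_i^n\subseteq B_i^{n+1},\qquad C_i^n\cap\delta^{-1}C_i^n\subseteq C_i^{n+1},\qquad (U\cap\delta^{-1}V)\times V\subseteq C_{n+1}^{n+1},$$
so the construction continues. The element $\gamma=\gamma_m$ is as claimed.
\end{proof}

\begin{prop}\label{prop: G is topological}
If $(X,G)$ is tame, then $G$ is a topological group.
\end{prop}
\begin{proof}
Left and right translations of $G$ are continuous. It therefore suffices to show that $q_i^{-1}p_i\to\Id$ whenever $(p_i)$ and $(q_i)$ are nets in $G$ converging to $\Id$. Otherwise, after passing to a subnet, there are points $x\neq z$ with $q_i^{-1}p_ix\to z$. Choose open sets $U_x\ni x$ and $U_z\ni z$ with disjoint closures, and let
$$W=\{(gx,gz)\mid g\in G\}\cap(U_x\times U_z).$$
We show that $W$ is switchable, contradicting Lemma \ref{lemma: switch}.

Let $B_1,\ldots,B_k$ and $U\times V$ be boxes meeting $W$. Choose $w_l\in W\cap B_l$, and choose $g\in G$ with $(gx,gz)\in W\cap(U\times V)$. Put $\delta_i=gq_i^{-1}g^{-1}$.

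Since $g$ is continuous, $\delta_i^{-1}=gq_ig^{-1}\to\Id$. The point $\delta_i^{-1}w_l$ belongs to the orbit of $(x,z)$ and tends to $w_l$, so it eventually lies in $W\cap B_l$. It also lies in $\delta_i^{-1}B_l$. In the same way $(gp_ix,gp_iz)$ eventually lies in $W\cap(U\times V)$, and
$$\delta_i(gp_ix)=gq_i^{-1}p_ix\to gz\in V.$$
Thus $\delta=\delta_i$ works for all sufficiently large $i$.
\end{proof}

We now pass from $G$ to $H$. Let $\widehat G$ be the completion of $G$ in its two-sided uniformity. This is the Ra\u{\i}kov completion, a topological group containing $G$ as a dense subgroup \cite[Section 3.6]{AT}. We write $\cl$ for closure in $E$. The continuity of right multiplications, and of left multiplications by elements of $G$, gives
\begin{equation}\label{eq: closures}
\cl(A)\cl(B)\subseteq\cl(AB)\qquad\text{for }A,B\subseteq G.
\end{equation}

\begin{lemma}\label{lemma: embedding}
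If $(X,G)$ is tame, the inclusion of $G$ in $E$ extends to a homomorphism $\iota\colon\widehat G\to H$ which is a topological embedding.
\end{lemma}
\begin{proof}
For $a\in\widehat G$ let $F(a)$ be the intersection of the sets $\cl(V\cap G)$, where $V$ ranges over the open neighbourhoods of $a$ in $\widehat G$. It is nonempty by compactness, and $F(g)=\{g\}$ for $g\in G$. By \eqref{eq: closures} we have $F(a)F(b)\subseteq F(ab)$. Hence every element of $F(a)$ is a two-sided inverse of every element of $F(a^{-1})$. It follows that $F(a)$ has a single element $\iota(a)$, that $\iota(a)\in H$, and that $\iota$ is a homomorphism.

Let $N$ be an open neighbourhood of $\iota(a)$ in $E$. By compactness there is an open $V\ni a$ with
\begin{equation}\label{eq: continuity}
\cl(V\cap G)\subseteq N.
\end{equation}
Then $\iota(V)\subseteq N$, so $\iota$ is continuous.

Now let $N$ range over the open neighbourhoods of $\Id$ in $E$. The open set $\iota^{-1}(N)$ is contained in the closure of $N\cap G$ in $\widehat G$, and these closures form a neighbourhood basis at the identity of $\widehat G$. So the sets $\iota^{-1}(N)$ also form such a basis, and in particular $\iota$ is injective. Right multiplication by $\iota(a)$ is a homeomorphism of $E$, so the corresponding statement holds at every $a\in\widehat G$. Hence $\iota$ is an embedding.
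\end{proof}

\begin{thm}\label{thm: units}
Let $(X,G)$ be a tame system. Then $H$ is a topological group, and it is the Ra\u{\i}kov completion of $G$. The multiplication $E\times E\to E$ is jointly continuous at every point of $H\times H$.
\end{thm}
\begin{proof}
For the first assertion it remains to show that $\iota$ maps onto $H$. Let $p\in H$ have inverse $p'$. Let $N$ be an open neighbourhood of $\Id$ in $E$ and put $V=N\cap G$.

The set $O=\{r\in E\mid rp'\in N\}$ is a neighbourhood of $p$. Given $g,g'\in O\cap G$, any $h\in G$ close enough to $p'$ satisfies $gh,g'h\in V$, and so $g'g^{-1}\in VV^{-1}$. Next, since $p'p=\Id$, there is $h\in G$ with $hp\in N$. Then $O'=\{r\in E\mid hr\in N\}$ is a neighbourhood of $p$, and $g^{-1}g'\in V^{-1}V$ for all $g,g'\in O'\cap G$. Thus the trace on $G$ of the neighbourhood filter of $p$ is Cauchy in the two-sided uniformity. It converges to some $a\in\widehat G$, and $\iota(a)=p$ by continuity.

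For the second assertion let $a,b\in\widehat G$ and let $N$ be an open neighbourhood of $\iota(ab)$. Choose an open $V\ni ab$ satisfying \eqref{eq: continuity}, and open sets $V_a\ni a$ and $V_b\ni b$ with $V_aV_b\subseteq V$. Since $\iota$ is an embedding and $G$ is dense in $E$, the sets $\cl(V_a\cap G)$ and $\cl(V_b\cap G)$ are neighbourhoods of $\iota(a)$ and $\iota(b)$ in $E$. By \eqref{eq: closures} their product lies in $N$.
\end{proof}

A system is distal exactly when $H=E$. So Theorem \ref{thm: units} contains the known fact that the Ellis semigroup of a tame distal system is a compact topological group. Its conclusion fails for every minimal distal system that is not equicontinuous.

\section{For metric systems the group of units is Polish}
\label{section: Polish}

Let $X$ be metric. A point $p\in E$ is a $G_\delta$-point if and only if it has a countable neighbourhood basis. This happens if and only if some countable set $C\subseteq X$ \emph{determines} $p$, meaning that no other element of $E$ agrees with $p$ on $C$ \cite[Section 1]{GM}.

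\begin{prop}\label{prop: identity}
If $(X,G)$ is a tame metric system, then $\Id$ is a $G_\delta$-point of $E$.
\end{prop}
\begin{proof}
Suppose no countable set determines $\Id$. By transfinite recursion choose, for $\alpha<\omega_1$, an element $p_\alpha\in E$ and a point $b_\alpha\in X$ such that $c_\alpha=p_\alpha b_\alpha$ differs from $b_\alpha$, while $p_\alpha$ fixes $b_\beta$ and $c_\beta$ for all $\beta<\alpha$. Write $w_\alpha=(b_\alpha,c_\alpha)$.

Since $X$ is second countable, there are disjoint closed sets $A_0,A_1$ and an uncountable $I\subseteq\omega_1$ with $w_\alpha\in A_0\times A_1$ for all $\alpha\in I$. After deleting countably many indices from $I$, every box meeting $W=\{w_\alpha\mid\alpha\in I\}$ contains $w_\alpha$ for uncountably many $\alpha\in I$.

Let $B_1,\ldots,B_k$ and $U\times V$ be boxes meeting $W$. Choose $\beta_l\in I$ with $w_{\beta_l}\in B_l$, and then $\alpha\in I$ larger than every $\beta_l$ with $w_\alpha\in U\times V$. The map $p_\alpha$ fixes each $w_{\beta_l}$ and sends $b_\alpha$ into $V$. Hence every $\delta\in G$ close enough to $p_\alpha$ satisfies $\delta w_{\beta_l}\in B_l$ for all $l$ and $\delta b_\alpha\in V$. So $W$ is switchable, contradicting Lemma \ref{lemma: switch}.
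\end{proof}

\begin{thm}\label{thm: Polish}
Let $(X,G)$ be a tame metric system. Then $H$ is a Polish group and a dense $G_\delta$ subset of $E$, and $E$ is first countable at every point of $H$. In particular the $G_\delta$-points of $E$ are comeager.
\end{thm}
\begin{proof}
Right multiplication by a unit is a homeomorphism of $E$. So by Proposition \ref{prop: identity}, $E$ is first countable at every point of $H$. By Theorem \ref{thm: units}, $H$ is a first countable Ra\u{\i}kov complete topological group, hence completely metrizable. The group $G$ is separable in the topology of uniform convergence, which is finer than the pointwise topology, and $G$ is dense in $H$. So $H$ is Polish. Finally, a dense completely metrizable subspace of a compact Hausdorff space is a $G_\delta$ set.
\end{proof}

For Ellis semigroups this strengthens the theorems of Bourgain and Todor\v{c}evi\'c quoted in the introduction, and it excludes the most familiar separable Rosenthal compactum.

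\begin{cor}
The split interval $((0,1]\times\{0\})\cup([0,1)\times\{1\})$, with the lexicographic order topology, is not homeomorphic to the Ellis semigroup of any metric system.
\end{cor}
\begin{proof}
Such a system would be $\tame_1$. The metrizable subspaces of the split interval are countable, and it has no isolated points. So none of them is a dense $G_\delta$ set.
\end{proof}

Megrelishvili \cite{Megrelishvili} proved that the weak and strong operator topologies agree on bounded groups of operators on a reflexive space. One consequence of this survives for all spaces not containing $\ell_1$.

\begin{cor}
Let $V$ be a Banach space not containing $\ell_1$ and let $G$ be a bounded group of invertible operators on $V$. Then $G$ is a topological group in the weak operator topology. If $V$ is separable, this topology is metrizable.
\end{cor}
\begin{proof}
Renorm $V$ so that $G$ acts by isometries, and let $X$ be the dual unit ball with the weak$^*$ topology and the action $g\varphi=\varphi\circ g^{-1}$. This system is tame \cite{GMRosenthal}, and it is metric if $V$ is separable. Its pointwise topology is the image of the weak operator topology under inversion. By Proposition \ref{prop: G is topological} it is a group topology, so the two coincide. Metrizability follows from Theorem \ref{thm: Polish}.
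\end{proof}

Nothing comparable to Theorem \ref{thm: Polish} holds on the complement of $H$.

\begin{prop}
Let $P$ be a compact metric space, and let $(f_n)_{n\geq0}$ be continuous functions $P\to[0,1]$ whose pointwise closure $K$ consists of Baire class 1 functions. Then $K$ is homeomorphic to $E\setminus H$ for some tame metric system.
\end{prop}
\begin{proof}
We may assume that every term of the sequence occurs infinitely often. Let $G=\bigoplus_{n\geq1}\mathbb Z/2$. Let $\ell(g)$ be the largest index in the support of $g$, with $\ell(0)=0$. For $g\in G$ and $t\in P$ define $\xi_{g,t}\in[0,1]^G$ by $\xi_{g,t}(h)=f_{\ell(g+h)}(t)$. Since $\ell(g+h)=\ell(g)$ when $\ell(g)>\ell(h)$, these points and the constant functions form a closed shift-invariant set. Let $X$ be its disjoint union with the one-point compactification $G\cup\{\infty\}$.

A net $g_i\to\infty$ in $G$ converges in $E$ exactly when $f_{\ell(g_i)}$ converges pointwise to some $f\in K$. The limit sends $\xi_{g,t}$ to the constant $f(t)$, fixes the constants, and collapses $G\cup\{\infty\}$ to $\infty$. So $H=G$ and $E\setminus H$ is homeomorphic to $K$. The system is tame because $K$ is sequentially compact \cite{BFT}.
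\end{proof}

\section{The \texorpdfstring{$G_\delta$}{G-delta}-points of a Rosenthal compactum need not be comeager}
\label{section: discs}

Let $\Omega=[0,1]^2\times[1,2]$ and let $\Omega^\circ$ be its interior in $\mathbb R^3$. For $\omega=(c,r)\in\Omega$ let $D_\omega\subseteq\mathbb R^2$ be the open disc with centre $c$ and radius $r$. We identify sets with their indicator functions, and let $K$ be the pointwise closure of $\{D_\omega\mid\omega\in\Omega^\circ\}$. For each $A\in K$ there is a unique $\omega=\pi(A)\in\Omega$ with $D_\omega\subseteq A\subseteq\overline{D_\omega}$. The map $\pi\colon K\to\Omega$ is continuous and onto.

\begin{lemma}\label{lemma: discs}
The space $K$ is a separable Rosenthal compactum, and every nonempty open subset of $K$ contains $\pi^{-1}(\Omega')$ for some nonempty open $\Omega'\subseteq\Omega$.
\end{lemma}
\begin{proof}
No disc contains exactly the first and third of four cyclically ordered points on a circle, and this property passes to pointwise limits. So each $A\in K$ is the union of an open disc and a connected, possibly empty, subset of its boundary. Such a set is both $F_\sigma$ and $G_\delta$, so its indicator function is of Baire class 1.

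A basic nonempty open subset of $K$ consists of the sets having the same trace on a finite set $F$ as some $D_\omega$ with $\omega\in\Omega^\circ$. By decreasing the radius slightly we may assume that $F$ misses $\partial D_\omega$. Then every $A$ with $\pi(A)$ near $\omega$ has this trace. This proves the last assertion, and shows that the discs with rational parameters are dense.
\end{proof}

\begin{thm}
The $G_\delta$-points of the separable Rosenthal compactum $K$ are not comeager.
\end{thm}
\begin{proof}
Let $\omega=(c,r)\in\Omega^\circ$ and $b\in\partial D_\omega$. For small $t>0$ consider the disc with centre $c+t(b-c)$ and radius $(1-t)r+t^2$. It contains $b$. If $b'\in\partial D_\omega$ makes an angle $\theta\neq0$ with $b$ at $c$, then its squared distance from the new centre is
$$(1-t)^2r^2+2tr^2(1-\cos\theta),$$
so $b'$ lies outside the disc for small $t$. Hence these discs converge to $D_\omega\cup\{b\}$ as $t\to0$. Any countable subset of the plane misses some $b$, so $D_\omega$ is not a $G_\delta$-point of $K$.

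If the $G_\delta$-points were comeager, then $\{D_\omega\mid\omega\in\Omega^\circ\}$ would be covered by closed nowhere dense sets $F_n$, $n\in\mathbb N$. Each $\pi(F_n)$ is closed. It is also nowhere dense: if it contained a nonempty open set $\Omega''$, then the nonempty open set $\pi^{-1}(\Omega'')\setminus F_n$ would contain no fibre of $\pi$, contrary to Lemma \ref{lemma: discs}. But the sets $\pi(F_n)$ cover $\Omega^\circ$, which contradicts the Baire category theorem.
\end{proof}

\section{Proximal systems without fixed points are not \texorpdfstring{$\tame_1$}{tame 1}}
\label{section: proximal}

Recall that $(X,G)$ is \emph{proximal} if the orbit closure of every pair of points meets the diagonal. Such a system has a unique minimal subset $Y$, and every finite subset of $X$ can be moved into any open set meeting $Y$. In particular the constant maps with values in $Y$ belong to $E$. In the examples of \cite{GM,Codenotti}, first countability fails at a constant map, and this is shown by constructing explicit idempotents. The next lemma makes such constructions unnecessary.

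\begin{lemma}\label{lemma: expand}
Let $(X,G)$ be proximal with minimal subset $Y$, and let $z,w\in Y$. Let $F\subseteq X$ be finite, let $V$ be an open neighbourhood of $z$, and let $U$ be a nonempty relatively open subset of $Y$. Then there is $g\in G$ with $gF\subseteq V$ and $w\in gU$.
\end{lemma}
\begin{proof}
Every tuple in $X^F$ can be moved into $V^F$. By compactness, elements of a finite set $S\subseteq G$ suffice for this. Choose $h\in G$ such that $h^{-1}$ moves the finite set $S^{-1}w\subseteq Y$ into $U$. Then choose $s\in S$ with $shF\subseteq V$, and take $g=sh$.
\end{proof}

\begin{thm}\label{thm: proximal}
Let $(X,G)$ be a proximal metric system without fixed points. Then no constant map in $E$ is a $G_\delta$-point. In particular $(X,G)$ is not $\tame_1$.
\end{thm}
\begin{proof}
The value $z$ of a constant map in $E$ lies in the minimal set $Y$. Choose $w\in Y\setminus\{z\}$ and an open set $N\ni w$ with $z\notin\overline N$. Let $C=\{c_1,c_2,\ldots\}\subseteq X$ be countable.

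Starting from $U_1=Y$, use Lemma \ref{lemma: expand} to choose $g_n\in G$ and nonempty relatively open sets $U_n\subseteq Y$ such that
$$d(g_nc_i,z)<1/n\quad\text{for }i\leq n,\qquad \overline{U_{n+1}}\subseteq U_n\cap g_n^{-1}N.$$
Let $b\in\bigcap_nU_n$ and let $q\in E$ be a cluster point of $(g_n)$. Then $q$ equals $z$ on $C$, but $qb\in\overline N$. So $C$ does not determine the constant map $z$.
\end{proof}

A minimal action on a nondegenerate dendrite is proximal \cite[Theorem 10.1]{DM}, so it is never $\tame_1$, whatever the acting group. This answers the first part of \cite[Question 6.1]{Codenotti}.

A metric system with metrizable Ellis semigroup has an invariant probability measure, by the fixed point theorem of \cite{GMfixed}. Theorem \ref{thm: proximal} extends this to the class $\tame_2$. Together with two known results it also restricts the minimal systems in this class severely. The first is Glasner's theorem that a minimal tame metric system with an invariant probability measure is an almost one-to-one extension of its maximal equicontinuous factor \cite[Corollary 5.4]{GlasnerStructure}. The second is Todor\v{c}evi\'c's theorem that a Rosenthal compactum without uncountable discrete subspaces has an at most two-to-one continuous map onto a compact metric space \cite[Theorem 3]{Todorcevic}.

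\begin{thm}\label{thm: tame2}
Every $\tame_2$ system $(X,G)$ has an invariant probability measure. If the system is minimal, then the map $\pi\colon X\to X_{\mathrm{eq}}$ onto its maximal equicontinuous factor is almost one-to-one, and each of its fibres has at most two points.
\end{thm}
\begin{proof}
The space of probability measures on $X$ contains a minimal proximal subsystem $Y$, namely the closure of the set of extreme points of a minimal compact convex invariant subset \cite[Chapter III]{GlasnerProximal}. For every measure $\lambda$, the map $p\mapsto p_*\lambda$ on $E$ is sequentially continuous by dominated convergence. It is therefore continuous, since $E$ is Fr\'echet. So the Ellis semigroup of $Y$ is a continuous image of $E$, and $Y$ is $\tame_2$, hence $\tame_1$. By Theorem \ref{thm: proximal}, $Y$ is a single invariant measure.

Now assume that $X$ is minimal. By Glasner's theorem, the set $X_0\subseteq X_{\mathrm{eq}}$ of points with a single preimage is a dense $G_\delta$. Let $K$ be the Ellis semigroup of $X_{\mathrm{eq}}$, a compact metrizable group acting transitively. Let $M\subseteq E$ be a minimal left ideal and let $\theta\colon M\to K$ be the natural surjection. Write $M_k=\theta^{-1}(k)$.

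We first show that every nonempty open $O\subseteq M$ contains some $M_k$. We may assume that membership in $O$ depends only on the values at finitely many points $x_1,\ldots,x_n$. Since $\theta$ is a factor map between minimal systems, $\theta(O)$ has nonempty interior. The orbit maps of $K$ are open, so for comeager many $k$ all the points $k\pi(x_i)$ lie in $X_0$. Choose such a $k$ in $\theta(O)$. All elements of $M_k$ agree on $x_1,\ldots,x_n$, so $M_k\subseteq O$.

By Todor\v{c}evi\'c's theorem there is an at most two-to-one continuous map $\varphi$ from $M$ to a metric space. For each $\varepsilon>0$ the set $\{k\mid\diam\varphi(M_k)<\varepsilon\}$ is open, and it is dense by the previous paragraph. Hence $\varphi$ is constant on some $M_k$, and for this $k$ we have $|M_k|\leq2$.

Finally let $y\in X_{\mathrm{eq}}$. Choose $x\in X$ with $k\pi(x)=y$ and choose $p\in M_k$. Let $x'\in\pi^{-1}(y)$. The set $M\cdot(x',px)$ is a minimal set of pairs with equal images under $\pi$. It contains a pair lying over $X_0$, so it is the diagonal. There is an idempotent $v\in M$ with $vx'=x'$, and therefore $x'=vpx$. Since $\theta(v)$ is the identity of $K$, we have $vp\in M_k$. Thus $\pi^{-1}(y)\subseteq M_kx$ has at most two points.
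\end{proof}

The bound is attained by Sturmian subshifts, which are $\tame_2$ \cite{GM}.

\section{The dendrites with a \texorpdfstring{$\tame_1$}{tame 1} homeomorphism group}
\label{section: dendrites}

Let $X$ be a \emph{dendrite}, that is, a locally connected metric continuum containing no simple closed curve. We write $[x,y]$ for the unique arc from $x$ to $y$. A \emph{branch with root $x$} is a component $B$ of $X\setminus\{x\}$. It is open, $\overline B=B\cup\{x\}$, and $X\setminus B$ is a continuum. We use the following standard facts; see \cite[Chapter 10]{Nadler}.
\begin{itemize}
\item A nonempty connected set whose complement is a nonempty continuum is a branch.
\item Two branches are disjoint, or nested, or cover $X$.
\item The branches containing an endpoint form a neighbourhood basis at that point.
\item Some countable set is dense in every arc, and arcs with close endpoints have small diameter.
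\item For each $\varepsilon>0$ there is a finite set of points of order $2$ meeting the interior of every arc of diameter greater than $\varepsilon$.
\end{itemize}
For any group $G$ of homeomorphisms of $X$, the system $(X,G)$ is tame \cite{GMtrees}. Each $p\in E$ satisfies $p[x,y]\subseteq[px,py]$ and has only countably many points of discontinuity \cite[Lemma 4.2 and Theorem 4.6]{Codenotti}.

\begin{defn}
A branch $B$ is \emph{$G$-doubling} if there are $g_0,g_1\in G$ such that $g_0B$ and $g_1B$ are disjoint subsets of $B$.
\end{defn}

\begin{lemma}\label{lemma: find doubling}
If $(X,G)$ is not $\tame_1$, then $X$ has a $G$-doubling branch.
\end{lemma}
\begin{proof}
Let $p\in E$ be a point that is not $G_\delta$. Let $C$ be a countable set which is dense in every arc and contains the discontinuities of $p$. Suppose $q\in E$ agrees with $p$ on $C$. If $x\notin C$ is not an endpoint, then $x\in[c_n,c_n']$ for some $c_n,c_n'\in C$ tending to $x$. Then $qx\in[pc_n,pc_n']$ for all $n$, and so $qx=px$. Since no countable set determines $p$, there are $\varepsilon>0$ and uncountably many endpoints $b\notin C$ for which some such $q$ has $d(qb,pb)>\varepsilon$.

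Let $\Sigma$ be the set of endpoints $b$ such that for every $c\neq b$ there is $g\in G$ with $\diam(g[c,b])>\varepsilon$. The endpoints just found belong to $\Sigma$. Indeed, a point $c'\in C\cap[c,b]$ close to $b$ satisfies $d(qc',qb)=d(pc',qb)>\varepsilon$, and we can approximate $q$ at $c'$ and $b$ by an element of $G$. So $\Sigma$ is uncountable and $G$-invariant. The set $\Sigma'$ of its condensation points lying in $\Sigma$ is nonempty and invariant, and has no isolated points.

Let $F$ be a finite set of points of order $2$ meeting the interior of every arc of diameter greater than $\varepsilon$. Let $\mathcal B$ be the finite family of branches that have their root in $F$ and meet $\Sigma'$. We claim that every neighbourhood of a point $b\in\Sigma'$ contains a translate of a member of $\mathcal B$. We may take the neighbourhood to be a branch $U$, with root $c$. Choose $g\in G$ such that $g[c,b]$ has an interior point $t\in F$. The branch with root $t$ containing $gb$ belongs to $\mathcal B$ and is contained in $gU$. This proves the claim, and shows that $\mathcal B\neq\varnothing$.

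Since $\Sigma'$ has no isolated points, each member of $\mathcal B$ contains two disjoint translates of members of $\mathcal B$. Write $B'\preceq B$ if $B$ contains a translate of $B'$. This is a preorder on the finite set $\mathcal B$, so there is $B\in\mathcal B$ such that $B'\preceq B$ implies $B\preceq B'$. Each of the two disjoint translates inside $B$ then contains a translate of $B$.
\end{proof}

\begin{lemma}\label{lemma: use doubling}
Let $G=\Homeo(X)$. If $X$ has a $G$-doubling branch, then $(X,G)$ is not $\tame_1$.
\end{lemma}
\begin{proof}
Let $B$ be a branch with root $x$, and let $g_0B$ and $g_1B$ be disjoint subsets of $B$. We cannot have $g_ix=x$, since this would force $g_iB=B$. Hence $g_i\overline B\subseteq B$.

The increasing union $D_i=\bigcup_ng_i^{-n}B$ is connected, and its complement is a decreasing intersection of continua. So $D_i$ is a branch. It is invariant under $g_i$, which therefore fixes its root $\omega_i$. We may thus redefine $g_i$ to be the identity outside $D_i$. The compact sets $\overline{D_0}\setminus g_0^{-k}B$ decrease to $\{\omega_0\}$, and $\omega_0\notin\overline B$.

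The branches $D_0$ and $D_1$ intersect. After exchanging the indices if necessary, either $D_1\subseteq D_0$ or $D_0\cup D_1=X$. In the first case let $p$ be the map equal to $\omega_0$ on $D_0$ and to the identity elsewhere. In the second case let $p$ be the constant map $\omega_0$.

For $\sigma\in\{0,1\}^{\mathbb N}$ put $w_n=g_{\sigma(1)}\cdots g_{\sigma(n)}$ and $Z_\sigma=\bigcap_nw_nB$. The sets $Z_\sigma$ are nonempty and pairwise disjoint. Consider the uncountably many $\sigma$ for which there is a sequence $m_k\to\infty$ such that position $m_k$ is followed by the block $1^k0^k$. For such a $\sigma$ let $q_\sigma\in E$ be a cluster point of
$$w_{m_k+2k}^{-1}=g_0^{-k}g_1^{-k}w_{m_k}^{-1}.$$
We claim that $q_\sigma$ differs from $p$ exactly on $Z_\sigma$.

If $y\in Z_\sigma$, then $q_\sigma y\in\overline B$, while $py=\omega_0$. Now let $y\notin Z_\sigma$. For large $k$ the point $y_k=g_1^{-k}w_{m_k}^{-1}y$ lies in $X\setminus g_1^{-k}B\subseteq X\setminus B$. In the first case $g_0$ and $g_1$ preserve $D_0$ and fix its complement pointwise. So either $y\notin D_0$ and $q_\sigma y=y=py$, or $y_k\in D_0$ for all $k$. In the second case the compact sets $X\setminus g_1^{-k}B$ decrease to $X\setminus D_1\subseteq D_0$, so $y_k\in D_0$ for large $k$. Whenever $y_k\in D_0\setminus B$ for all large $k$, we have $g_0^{-k}y_k\in D_0\setminus g_0^{-k}B$, and so $q_\sigma y=\omega_0=py$. This proves the claim.

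Every countable subset of $X$ misses one of these sets $Z_\sigma$. Hence $p\in E$, and no countable set determines $p$.
\end{proof}

The two lemmas together answer the second part of \cite[Question 6.1]{Codenotti}.

\begin{thm}
For a dendrite $X$ the following are equivalent.
\begin{enumerate}
\item The action $\Homeo(X)\curvearrowright X$ is $\tame_1$.
\item Every group of homeomorphisms of $X$ acts in a $\tame_1$ way.
\item No branch of $X$ is $\Homeo(X)$-doubling.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lemma: use doubling} shows that (1) implies (3), and Lemma \ref{lemma: find doubling} shows that (3) implies (2). Clearly (2) implies (1).
\end{proof}

\section{Some open questions}
\label{section: questions}

The group $H$ is the maximal subgroup of $E$ at the idempotent $\Id$. Other maximal subgroups need not be topological groups in the pointwise topology. For a Sturmian subshift, those in the minimal ideal are circles with the Sorgenfrey topology.

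\begin{question}
Does every maximal subgroup of the Ellis semigroup of a tame metric system carry a Polish group topology for which its action on its range is Borel?
\end{question}

The pointwise topology on $G$ can be strictly coarser than the uniform one. For example, on $(\mathbb N\cup\{\infty\})\times\{0,1\}$ the transpositions of $(n,0)$ and $(n,1)$ converge to the identity pointwise but not uniformly.

\begin{question}
Do the two topologies agree for every minimal tame metric system?
\end{question}

\end{document}
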